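\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\cc{{\mathbb C}}
\def\su{\subset}
\def\la{\lambda}
\def\del{\partial}
\def\cl{{\rm cl}\, }

\begin{document}

\title{A short proof of the Kiss--Laczkovich theorem on translation invariant
spaces of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\footnotetext[2]{{\bf MR subject classification:} 32A08, 13C05}

\begin{abstract}
A translation invariant linear subspace of $\cc [x,y]$ is an {\it L-module of
order} $s$ if it contains no nonzero multiple of $y^s$. By a theorem of G.~Kiss
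and M.~Laczkovich, every proper translation invariant subspace $A$ of
$\cc [x,y]$ equals $M_d +M$, where $M_d$ consists of the polynomials of degree
less than $d$ in $x$, and $M$ is an L-module. We give a short proof which uses
only Taylor's formula and the lexicographic order. The space $M$ is obtained by
intersecting $A$ with the kernel of a single differential operator.

The same method shows that the sum of L-modules of orders $s$ and $t$ is of
order $s+t$, which answers a question of Kiss and Laczkovich. We also simplify
their construction of an L-module which is not closed.
\end{abstract}

\section{Introduction and main results}

The subject of this note is the structure of the translation invariant linear
subspaces of $\cc [x,y]$. Following \cite{KL}, we call them {\it submodules} of
$\cc [x,y]$, or simply {\it modules}. For every $d\ge 0$ the set
$$M_d =\{ F\in \cc [x,y]\colon \deg_x F<d\} =\ker \del_x^d$$
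is a module. Another example is $S=\{ f(x+y)\colon f\in \cc [x]\}$, whose
elements are determined by their values on the line $y=0$. More generally, a
module is an {\it L-module of order} $s\ge 1$ if its elements are determined by
their coefficients of $1,y,\ldots ,y^{s-1}$; that is, if it contains no nonzero
multiple of $y^s$.

The main theorem of G.~Kiss and M.~Laczkovich \cite[Theorem 8]{KL} states that
{\it every proper submodule $A$ of $\cc [x,y]$ is the sum of some $M_d$ and an
L-module $M$.} Their argument, the only one we know of, produces $M$ through a
recursion for the coefficients of its elements. The recursion is first
constructed in bounded degree, using a degree estimate and a Jordan basis of a
quotient space. It is then extended to all degrees by a compactness principle
for infinite systems of linear equations, and a further induction shows that it
generates elements of $A$.

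We replace all these steps by a formula. Let $x^d y^s$ be the lexicographically
first monomial missing from $A$, and let $\la$ be a linear functional which
vanishes on $A$ but not at $x^d y^s$. Then we can take
$$M=A\cap \ker P, \qquad \text{where} \qquad
P=\sum_{i,j\ge 0} \frac{\la (x^{d+i} y^j )}{(d+i)!\, j!}\, \del_x^i \del_y^j .$$
The two lemmas needed to verify this are proved in Section 2, and the theorem
is deduced in Section 3 (Theorem \ref{t1}).

The last two sections contain short proofs of further results of \cite{KL}, and
are not used in the proof of Theorem \ref{t1}. In Section 4 we obtain the
recursion satisfied by an L-module (Theorem \ref{t2}), and the sharp bound for
the order of a sum of L-modules (Corollary \ref{c1}). This bound was left open in
\cite[Remark 20]{KL}. Section 5 concerns a problem raised by L.~Sz\'ekelyhidi in
2011: {\it does a module contain every polynomial which is the pointwise limit of
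a sequence of its elements?} This is so for dilation invariant modules \cite{AS},
but not in general \cite[Theorem 25]{KL}. We show that the counterexample of
\cite{KL} requires no computation if its parameters are chosen recursively
(Theorem \ref{t3}).

Our tools are classical. The passage from functionals to differential operators
in Lemma \ref{l1} underlies Macaulay's inverse systems and their interpretation
by Matlis duality (see \cite{Mac}, \cite{Mat} and \cite[Section 4]{CHS}). Power
series of derivatives, and generating functions like that of Section 5, are
standard in the operator calculus of \cite{RKO}; for several variables see also
\cite[Theorem 2]{CP}. Lemma \ref{l2} is a dual form of the formal Weierstrass
division theorem, and we prove it by the usual leading term argument. None of
these results is assumed below.

\section{Differential operators and L-modules}

\begin{notation}
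We put $e_{i,j} =x^i y^j /(i!\, j!)$ for $i,j\ge 0$, and $e_{i,j} =0$ if one of
the indices is negative. Then $\del_x^i \del_y^j e_{a,b} =e_{a-i,b-j}$.

We write $(i,j)<(a,b)$ if $i<a$, or if $i=a$ and $j<b$. This is a well-ordering
of the pairs of nonnegative integers, and we order the monomials accordingly.
\end{notation}

For arbitrary complex numbers $c_{i,j}$ the series
$\sum_{i,j\ge 0} c_{i,j} \del_x^i \del_y^j$ defines a linear operator on
$\cc [x,y]$, since a polynomial has only finitely many nonzero derivatives. Such
an operator commutes with translations, so its kernel is a module.

\begin{lemma}\label{l1}
If a linear functional $\la$ on $\cc [x,y]$ vanishes on a module $A$, then so
does the operator $\sum_{i,j\ge 0} \la (e_{i,j} )\, \del_x^i \del_y^j$.
\end{lemma}

\begin{proof}
Let $F\in A$ and $u,v\in \cc$. By Taylor's formula,
\begin{equation}\label{e1}
F(x+u,y+v)=\sum_{i,j\ge 0} (\del_x^i \del_y^j F)(u,v)\cdot e_{i,j} .
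\end{equation}
The left hand side belongs to $A$. Applying $\la$ we obtain
$\sum_{i,j} \la (e_{i,j} )(\del_x^i \del_y^j F)(u,v)=0$.
\end{proof}

\begin{definition}
Let $s\ge 0$. An {\it operator of type} $s$ is an operator of the form
$$P=\del_y^s +\sum_{(i,j)>(0,s)} c_{i,j} \del_x^i \del_y^j \qquad
(c_{i,j} \in \cc ).$$
\end{definition}

\begin{lemma}\label{l2}
If $P$ is of type $s$, then
\begin{enumerate}[{\rm (i)}]
\item $\ker P$ contains no nonzero multiple of $y^s$, and
\item $M_d \su P(M_d )$ for every $d\ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(i,j)>(0,s)$, then $e_{a-i,b+s-j}$ is zero or precedes $e_{a,b}$. Hence, for
every $a,b\ge 0$,
\begin{equation}\label{e2}
Pe_{a,b+s} =e_{a,b} +(\text{a linear combination of earlier monomials}).
\end{equation}

(i) The last monomial occurring in a nonzero multiple $F$ of $y^s$ is of the form
$e_{a,b+s}$ with $a,b\ge 0$. By \eqref{e2}, $e_{a,b}$ occurs in $PF$ with the
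same coefficient, and so $PF\ne 0$.

(ii) Suppose this is false, and let $e_{a,b}$ be the first monomial of $M_d$ outside
the linear space $P(M_d )$. All earlier monomials are in $M_d$, hence in
$P(M_d )$. As $e_{a,b+s} \in M_d$, \eqref{e2} gives $e_{a,b} \in P(M_d )$, a
contradiction.
\end{proof}

\section{The representation of the proper submodules}

\begin{theorem}\label{t1}
Let $A\ne \cc [x,y]$ be a module, and let $x^d y^s$ be the first monomial not
belonging to $A$. Then $A=M_d +M$, where $M$ is an L-module of order
$\max (s,1)$.
\end{theorem}

\begin{proof}
Every monomial preceding $x^d y^s$ is in $A$; in particular, $M_d \su A$. Choose
a linear functional $\la$ on $\cc [x,y]$ such that $\la =0$ on $A$ and
$\la (e_{d,s} )=1$, and put
$$P=\sum_{i,j\ge 0} \la (e_{d+i,j} )\, \del_x^i \del_y^j ,\qquad
M=A\cap \ker P.$$
Since $\la (e_{d,j} )=0$ for $j<s$, the operator $P$ is of type $s$. By (i) of
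Lemma \ref{l2}, $M$ is an L-module of order $s$ if $s\ge 1$. If $s=0$, then
$M=\{ 0\}$, which is an L-module of order $1$.

Let $F\in A$. Since $\la (e_{i,j} )=0$ for $i<d$, the operator of Lemma
\ref{l1} equals $\del_x^d P$. Thus $\del_x^d PF=0$; that is, $PF\in M_d$. By (ii)
of Lemma \ref{l2}, there is a $G\in M_d \su A$ with $PG=PF$. Then $F-G\in M$, and
$F\in M_d +M$. Therefore $A\su M_d +M\su A$.
\end{proof}

The converse and the uniqueness of $d$ \cite[Lemma 9 and Corollary 10]{KL} are
contained in the next statement. It also shows that the order of $M$ in Theorem
\ref{t1} is the smallest possible.

\begin{proposition}\label{p1}
If $M$ is an L-module of order $t$, then the module $M_d +M$ is proper, and the
first monomial not belonging to it is $x^d y^s$ for some $s\le t$.
\end{proposition}

\begin{proof}
It is enough to show that $x^d y^t \notin M_d +M$. Put
$\Delta F(x,y)=F(x+1,y)-F(x,y)$. The operator $\Delta^d$ vanishes on $M_d$ and
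maps $M$ into $M$, while $\Delta^d (x^d y^t )=d!\, y^t \notin M$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{KL} (Lemmas 13, 14 and Remark 15) a further
condition is imposed on $M$: if the coefficients of $1,y,\ldots ,y^{s-1}$ in an
element of $M$ have degree less than $d$, then its coefficient of $y^s$ should be
zero. This condition is not part of the theorem, and it cannot always be met.
Let $A=M_2 +S$, with $S$ as in Section 1. Then $x^2 \in A$, so $d=2$ and $s=1$ by
Proposition \ref{p1}. If $M$ is a module with $A=M_2 +M$, then $M$ contains
$\Delta^2 (x+y-1)^3 =6(x+y)$, which violates the condition.
\end{remark}

\section{Recursions and sums of L-modules}

In this section we use the well-known fact that modules are closed under
differentiation. Indeed, on polynomials we have
$\del_x =\sum_{k\ge 1} (-1)^{k-1} \Delta^k /k$, and similarly for $\del_y$. The
following result is \cite[Theorem 3]{KL}.

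\begin{theorem}\label{t2}
For every L-module $M$ of order $s$ there are complex numbers $a_{i,j}$ such that
$M$ is annihilated by the operator
\begin{equation}\label{e3}
\del_y^s -\sum_{j=0}^{s-1} \sum_{i=1}^\infty a_{i,j} \del_x^i \del_y^j .
\end{equation}
In other words, if $\sum_n f_n (x)\, y^n /n! \in M$, then
$f_n =\sum_{j=0}^{s-1} \sum_{i=1}^\infty a_{i,j} f_{n-s+j}^{(i)}$ for every
$n\ge s$.
\end{theorem}

\begin{proof}
Let $W$ be the linear span of the monomials $e_{i,j}$ with $i=0$ or $j\ge s$. If
$F\in M\cap W$, then $\del_x F\in M$ is a multiple of $y^s$, and so
$F\in \cc [y]$. Moreover $\deg F<s$, since otherwise $y^s$ would be a linear
combination of $F$ and its derivatives. Thus the coefficient of $e_{0,s}$, as a
linear functional on $W$, vanishes on $M\cap W$. It therefore extends to a
linear functional $\la$ on $\cc [x,y]$ vanishing on $M$. For this $\la$ the
operator of Lemma \ref{l1} is of the form \eqref{e3}. The recursion follows by
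comparing the coefficients of $y^{n-s}$.
\end{proof}

\begin{corollary}\label{c1}
If $A$ and $B$ are L-modules of orders $s$ and $t$, then $A+B$ is an L-module of
order $s+t$.
\end{corollary}

\begin{proof}
By Theorem \ref{t2}, $A\su \ker P$ and $B\su \ker Q$, where $P$ and $Q$ are of
types $s$ and $t$. The operator $PQ=QP$ is of type $s+t$ and vanishes on $A+B$.
Now apply (i) of Lemma \ref{l2}.
\end{proof}

\begin{remark}
The bound is sharp for all $s,t\ge 1$. Let $A=\ker \del_y^s$,
$B=\ker (\del_y -\del_x )^t$ and $n=s+t-1$. The polynomial $x^j (x+y)^{n-j}$ is
in $B$ if $0\le j<t$, and in $A$ if $t\le j\le n$. Hence
$y^n =((x+y)-x)^n \in A+B$, and $A+B$ is not of order $n$.
\end{remark}

\section{An L-module which is not closed}

Let $\cl M$ denote the closure of $M$ in $\cc [x,y]$ with respect to locally
uniform convergence on $\cc^2$. We put
$\Vert F\Vert_n =\max \{ |F(x,y)|\colon |x|,|y|\le n\}$.

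The module and the approximating sequence below are those of
\cite[Theorem 25]{KL}, written in terms of a generating function. The difference
lies in the choice of the numbers $a_n$, which are given there by triple
exponentials.

\begin{theorem}\label{t3}
There is an L-module $M$ of order $1$ with $x\in (\cl M)\setminus M$.
\end{theorem}

\begin{proof}
Given numbers $a_1 =1,a_2 ,a_3 ,\ldots$, define the polynomials $p_n$ by the
formal identity
\begin{equation}\label{e4}
\sum_{n=0}^\infty p_n (x,y)\, t^n =
\exp \Big( xt+y\sum_{k=1}^\infty a_k t^k \Big) ,
\end{equation}
and let $M$ be their linear span. By \eqref{e4},
$$p_n (x+u,y+v)=\sum_{k=0}^n p_{n-k} (u,v)\, p_k (x,y),$$
so $M$ is a module. As the polynomials $p_n (x,0)=x^n /n!$ are linearly
independent, $M$ is an L-module of order $1$. In particular $y\notin M$, and
since $p_1 =x+y$, we have $x\notin M$.

By \eqref{e4} again, $p_n =a_n y+q_n$, where the polynomial $q_n$ is determined
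by $a_1 ,\ldots ,a_{n-1}$. So we may choose $a_2 ,a_3 ,\ldots$ successively such
that $a_n >n\Vert q_n \Vert_n$. Then the polynomials
$p_1 -p_n /a_n =x-q_n /a_n$ belong to $M$, and converge to $x$ locally uniformly.
\end{proof}

\begin{remark}
It is stated without proof in \cite[Remarks 26]{KL} that an L-module of order $1$
can even be dense. To see this, let $a_1 =1$, and let $a_n =0$ unless $n$ is a
factorial. Suppose that $m\ge 2$, $N=m!$, and $a_1 ,\ldots ,a_{N-1}$ have been
chosen. Modulo $t^{(m+1)N}$ the series \eqref{e4} equals
$$\exp \Big( xt+y\sum_{n<N} a_n t^n \Big) \cdot \exp (a_N yt^N ).$$
Hence, for $0\le i<N$ and $0\le k\le m$, $p_{kN+i}$ is a polynomial of degree
$k$ in $a_N$ with leading coefficient $p_i \, y^k /k!$. Choose $a_N >0$ so large
that
$$\Vert k!\, a_N^{-k} p_{kN+i} -p_i \, y^k \Vert_m <1/m$$
for each of these finitely many pairs $(i,k)$. Letting $m\to \infty$ we find that
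$p_i \, y^k \in \cl M$ for all $i,k\ge 0$. Since $p_i -x^i /i! \in M_i$, these
polynomials span $\cc [x,y]$, and thus $\cl M=\cc [x,y]$.
\end{remark}

\end{document}
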